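# The inverse problem for electrical networks on a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two resistor networks on a cylinder have the same universal response matrix. Every network has the same response as a critical one. Two critical networks have the same response exactly when they are related by star–triangle moves and electrical $R$-matrices. The conductances of a critical network are determined up to the action of a symmetric group. These statements were conjectured by Lam and Pylyavskyy. For non-critical networks we show that their moves do not suffice, and that one further limiting operation does. The central step is a uniqueness theorem for factorizations in a loop group, modeled on Frieden's treatment of the geometric $R$-matrix.

## 1. Introduction

In the 1990s, Curtis–Ingerman–Morrow [CIM] and Colin de Verdière–Gitler–Vertigan [CGV] solved the inverse problem for resistor networks in a disc. Any such network can be reduced by local moves to a *critical* one. Boundary measurements determine a critical network up to star–triangle moves, and they determine its conductances once the graph is known.

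On a cylinder the last statement fails. Lam and Pylyavskyy [LP1] found a transformation, the *electrical $R$-matrix*, which changes conductances all the way around the cylinder without changing any measurement. They conjectured that the theory for the disc carries over once this transformation is allowed. The purpose of this paper is to settle that conjecture.

### 1.1. Networks and their responses

Let $C=(\mathbb R/\mathbb Z)\times[0,1]$. A *network* is a finite graph embedded in $C$, with a positive conductance on each edge. It meets $\partial C$ only in vertices, called *boundary vertices*. We assume that every vertex is connected to a boundary vertex. Networks that we compare always have the same boundary vertices.

Lift the network to the strip $\mathbb R\times[0,1]$. For a lifted boundary vertex $i$, take the bounded harmonic function equal to $1$ at $i$ and to $0$ at the other boundary vertices. Let $L_{ij}$ be the current it draws at the boundary vertex $j$. The array $L$ is the *universal response matrix*.

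Record deck translation by a variable $z$, so that the Laplacian becomes a finite matrix over $\mathbb R[z^{\pm1}]$. Its interior block is positive definite for $|z|=1$. The Schur complement $\Lambda(z)$ of this block is therefore a rational matrix, and its Fourier coefficients are the entries of $L$. Thus $L$ and $\Lambda(z)$ determine each other.

The *local moves* are the star–triangle move, series and parallel reduction, and the removal of pendant edges and empty loops. Each is performed in a disc inside $C$, and each preserves $L$.

**Example 1.1.** Take boundary vertices $u,v$ on opposite boundary circles, and one interior vertex $w$. Join $u$ to $w$ by two edges which together encircle $C$, with conductances $a,b$. Join $w$ to $v$ in the same way, with conductances $c,d$. For a suitable choice of lifts,
$$\Lambda_{uv}(z)=-\frac{(a+bz)(c+dz)}{a+b+c+d}.$$
The choices $(a,b,c,d)=(10,10,10,20)$ and $(7,14,14,14)$ both give
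$$\Lambda_{uv}=-2(1+z)(1+2z),\qquad \Lambda_{uu}=16-2(z+z^{-1}),\qquad \Lambda_{vv}=20-4(z+z^{-1}).$$
They are exchanged by the electrical $R$-matrix.

### 1.2. Main results

The medial graph of a network is a union of curves, whose lifts to the strip we call *strands*. The network is *critical* if no strand is a loop, no strand crosses itself, and no two strands cross more than once.

The closed medial curves of a critical network are disjoint circles around $C$. Number them $1,\dots,m$ from bottom to top. Each has a *radius* $t_h>0$, an alternating product of the conductances along it (§3.1). The *type* of the network consists of $m$ and the matching of boundary points given by the strands.

Lam and Pylyavskyy conjectured the following, which we paraphrase.

* Every network has the response of a critical network.
* Networks with equal responses are related by local moves and $R$-matrices. For critical networks, star–triangle moves and $R$-matrices are enough.
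* The conductances of a critical network can be recovered up to the action of the $R$-matrices.
* The space of responses is a disjoint union of pieces $\mathbb R_{>0}^d/S_m$, each coming from one critical graph.

**Theorem 1.2.** *Let $\Gamma$ be a critical network with $d$ edges, $m$ closed medial curves, and universal response matrix $L$.*

1. *$L$ determines the type of $\Gamma$ and the multiset of its radii.*
2. *A critical network has response $L$ if and only if it is related to $\Gamma$ by star–triangle moves and electrical $R$-matrices.*
3. *For each ordering of the radii, there is exactly one conductance function on the graph of $\Gamma$ with response $L$ and with the radii in that order. Hence $S_m$ acts on $\mathbb R_{>0}^d$, and its orbits are the fibers of the response map.*
4. *The set $X_\tau\cong\mathbb R_{>0}^d/S_m$ of responses of this graph depends only on the type $\tau$. Distinct types give disjoint sets.*

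**Theorem 1.3.** *Every network has the same universal response matrix as a critical network. The latter is reached by finitely many local moves, followed if necessary by the limit of one infinite sequence of star–triangle moves. In the limit, some edges are deleted or contracted.*

So the sets $X_\tau$ partition the space of all responses, and we have a complete description of when two networks share a response. The limit cannot be avoided: Proposition 5.2 gives a network with five edges which is not related to any critical network by local moves, their inverses, and $R$-matrices. Thus the first sentence of the second item above needs this amendment, and the rest holds as stated.

### 1.3. Factorization in the loop group

Frieden [F, §5.2] derives the properties of the geometric $R$-matrix from the uniqueness of a factorization in $\mathrm{GL}_n(\mathbb C(z))$. Each factor degenerates at one value of $z$. If the whole product is evaluated there, its columns lie in a subspace which determines the outermost factor. That factor can then be cancelled.

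We apply this idea to the transfer matrix of a network. After a change of signs, each closed medial curve contributes a factor
$$(1-AS)^{-1}(S+A),$$
where $S$ is a cyclic shift and $A$ is a positive diagonal matrix. This is a curl times a whirl, in the terminology of [LP2]. The factor has a pole at the reciprocal of its radius. Positivity prevents any cancellation of poles, even when radii coincide, and the leading coefficient at a pole reveals $A$.

The rest of the proof reduces a general network to such a product.

### 1.4. Earlier work and remaining questions

Lam and Pylyavskyy established their conjectural solution for certain purely cylindrical networks, which we call grids, using the grove combinatorics of Kenyon and Wilson [KW]. We know of no earlier proof for general networks on a cylinder. The construction of the $R$-matrix in §3.2 is theirs. Networks on a torus have been studied by George [G], by spectral methods.

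Removing boundary crossings one at a time goes back to [CIM, CGV]; see also [J, L]. Reading a matching from the supports of vectors follows the approach to positroids in [P]. The use of curve-tightening theorems for electrical moves on surfaces appears in [CCE].

We do not characterize universal response matrices by inequalities, and we do not treat other surfaces.

### 1.5. Organization

In §2 we introduce diagrams and state three topological propositions. In §3 we study grids and prove the factorization theorem. Theorem 1.2 is proved in §4, and Theorem 1.3 in §5. The topological propositions are proved in §6.

## 2. Diagrams

### 2.1. Strands

A *diagram* consists of:

* finitely many curves in general position in $C$, each either closed or with both ends on $\partial C$;
* a checkerboard coloring of the faces in black and white;
* a positive conductance at each crossing.

We require every curve to be connected to $\partial C$ within the union of the curves. The medial diagram of a network has a crossing on each edge, a black face around each vertex, and an endpoint on either side of each boundary vertex. Criticality is defined for diagrams as it is for networks.

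A strand with endpoints is *open*. It is *returning* if both endpoints lie on the same side of the strip, and is a *through strand* otherwise. The lifts of closed curves that wind around $C$ are *horizontal*. An *arc* is a segment of the boundary of the strip between consecutive endpoints. Each boundary circle carries an even number of endpoints.

We order endpoints and arcs by running along the bottom of the strip from left to right, and then along the top from right to left. An open strand *opens* at its smaller endpoint and *closes* at its larger one. We write $\pi$ for the resulting matching.

Every operation on a diagram is performed in $C$, and hence at all translates in the strip at once. A star–triangle move slides a curve across a crossing; we call it a *triangle move*. The other local moves remove an interior face with one or two sides.

### 2.2. The boundary space

Let $E,N,W,S$ be the faces around a crossing of conductance $c$, in counterclockwise order. A *solution* is a real function $f$ on the faces in the strip which vanishes on all faces reaching far enough to the left, and which satisfies
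$$f(E)-f(W)=\varepsilon a\,\bigl(f(N)-f(S)\bigr),\qquad
(\varepsilon,a)=\begin{cases}(1,\,1/c)&\text{if $W$ is black,}\\(-1,\,c)&\text{if $W$ is white}\end{cases}\tag{2.1}$$
at every crossing. The relation does not depend on which face is called $W$. We call $a$ the *weight* of the crossing, read from $W$ to $E$.

The *boundary space* $V(D)$ of a diagram $D$ is the space of restrictions of solutions to the arcs. Triangle moves preserve it.

**Lemma 2.1.** *For the medial diagram $D$ of a network, $V(D)$ and $L$ determine each other.*

*Proof.* Equation (2.1) says that the black values are voltages, and that differences of white values are the corresponding currents. Since the strip is simply connected, solutions correspond bijectively to harmonic functions that vanish far to the left.

Such functions are vectors over $\mathbb R((z))$. So each boundary voltage $u$ over $\mathbb R((z))$ has a unique harmonic extension, and its boundary currents are $\Lambda(z)u$. Up to sign, these currents are the differences of the values on consecutive white arcs. They determine those values, which vanish far to the left. Hence $V(D)$ encodes the graph of $\Lambda(z)$. ∎

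### 2.3. Caps and boundary crossings

A *cap* is an uncrossed strand joining the two ends of an arc. A *boundary crossing* at an arc $I$ is a crossing which forms a triangular face with $I$. In either case we may *strip* it, by removing a collar of $\partial C$ that contains it. This leaves a smaller diagram $D'$. The spaces $V(D)$ and $V(D')$ are related as follows.

For a cap, take a vector in $V(D')$ and repeat its value on the two arcs beside each cap. Then put arbitrary values, vanishing far to the left, under the caps. This produces all of $V(D)$. (If $D'$ has no endpoints on that side, the repeated value is $0$.)

For a boundary crossing, let $I^-<I<I^+$ be consecutive arcs. By (2.1), $V(D)=\Phi V(D')$, where $\Phi$ changes only the values on $I$ and its translates, by the rule
$$(\Phi f)(I)=f(I)+b\,\bigl(f(I^+)-f(I^-)\bigr).\tag{2.2}$$
Here $b\ne0$, and $b$ determines the conductance of the crossing.

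### 2.4. Tight diagrams

A diagram is *tight* if no homotopy fixing the endpoints lowers its number of crossings. Critical diagrams are tight, because each of their crossings is forced by the positions of the ends of the two strands.

A *braided grid* is a diagram of the following form. Its open curves are $2k>0$ disjoint through curves, which we draw vertically. Its closed curves run from left to right along $m\geq0$ parallel tracks, and adjacent tracks may cross between the vertical curves. It is a *grid* if there are no such crossings. A critical braided grid is a grid.

The next three propositions are proved in §6.

**Proposition 2.2.** *Local moves transform any network into one with a tight medial diagram.*

**Proposition 2.3.** *In a tight diagram, each open strand is simple and crosses every other strand at most once. After suitable triangle moves, a nonempty tight diagram has a cap, has a boundary crossing, or is a braided grid. Triangle moves and stripping preserve both tightness and criticality.*

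**Proposition 2.4.** *Suppose that the strands at the two ends of an arc $I$ in a critical diagram are distinct and cross. Then triangle moves produce a boundary crossing at $I$.*

## 3. Grids and the electrical $R$-matrix

### 3.1. Positive recursions

In a braided grid, the vertical strands divide the strip into columns $p\in\mathbb Z$. The tracks divide each column into levels $h=0,\dots,m$. Index the columns so that level $h$ of column $p$ is black when $h-p$ is even.

Read the weight of a crossing on a vertical strand from southwest to northeast. Read the weight of a crossing of two tracks from west to east. Multiply the values of a solution at level $h$ of column $p$ by
$$\sigma_{h-p},\qquad \sigma_j=(-1)^{j(j-1)/2}.$$
Since $\sigma_{j+1}=(-1)^j\sigma_j$, this removes all signs from (2.1). If $x_h$ and $y_h$ are the values immediately to the left and right of a vertical strand, then
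$$y_h=x_{h-1}+a_h(x_h+y_{h-1}),\qquad 1\le h\le m,\tag{3.1}$$
where $a_h$ is the weight on track $h$. A crossing of weight $q$ between tracks $h$ and $h+1$ acts by
$$x_h\longmapsto x_h+q(x_{h+1}+x_{h-1}).\tag{3.2}$$

A triangle move pushes the crossing (3.2) to the right of the vertical strand. Write $a=a_h$ and $b=a_{h+1}$. Composing (3.1) and (3.2) in the two orders shows that the new weights are
$$a'=\frac{ab}{\delta},\qquad b'=\delta,\qquad q'=\frac{aq}{\delta},\qquad\text{where }\delta=b+q+abq.\tag{3.3}$$

The recursions determine a solution from its bottom row. The *transfer matrix* $T$ sends the bottom row to the top row. Its entries are polynomials in the weights with nonnegative coefficients. Up to the signs $\sigma_j$, the boundary space is the graph of $T$. Hence the boundary space determines $T$, by taking absolute values of entries.

Let $t_h$ be the product of the $2k$ weights along one period of track $h$. In any critical diagram, define the *radius* of a closed curve in the same way: traverse it from left to right, and multiply its weights, each read from the face behind and below.

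By (3.3), a triangle move preserves the product of the two weights on the vertical strand. Reflect this statement in the diagonal. It then says that moving a crossing of two through strands past a horizontal strand preserves the product of the two weights on the horizontal strand. So the radii of a critical diagram are invariant under triangle moves.

### 3.2. Definition of $R$

Consider tracks $h$ and $h+1$ of a grid. Insert between them two consecutive crossings with weights $-q$ and $q$, where $q>0$. By (3.2), this does not change $T$. Now push the second crossing once around the cylinder. At each step,
$$\frac1{q'}=\frac ba\cdot\frac1q+\frac{1+ab}{a}.$$
So a full turn sends $1/q$ to $(t_{h+1}/t_h)/q+\kappa$, for some $\kappa>0$ independent of $q$.

Suppose $t_h>t_{h+1}$. Then exactly one $q>0$ returns to itself. For this $q$, the two inserted crossings cancel again, and we obtain a grid with new positive weights and the same $T$. Since $a'=bq'/q$ and $a'b'=ab$, the radii $t_h$ and $t_{h+1}$ have been exchanged.

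If $t_h<t_{h+1}$, push to the left instead, using
$$\frac1q=\frac{a'}{b'}\cdot\frac1{q'}+\frac{1+a'b'}{b'}.$$
This gives the inverse operation. If $t_h=t_{h+1}$, do nothing.

The resulting involution $R_h$ is the *electrical $R$-matrix* of [LP1]. It may be applied in any network that contains two such adjacent tracks. We have shown the following.

**Lemma 3.1.** *The map $R_h$ preserves positivity of the weights and the transfer matrix, and it exchanges $t_h$ and $t_{h+1}$.*

### 3.3. Uniqueness of factorization

**Theorem 3.2.** *The transfer matrix of a grid determines $m$ and the multiset of radii. Together with the ordered list $(t_1,\dots,t_m)$, it determines all the weights.*

*Proof.* Identify rows of values with vectors in $\mathbb R((z))^{2k}$. The shift $(Sx)_p=x_{p-1}$ becomes the matrix with $1$'s below the diagonal and $z$ in the top right corner.

Let $A_h$ be the diagonal matrix of weights along track $h$. By (3.1), the rows $x$ and $y$ below and above this track satisfy $(1-A_hS)y=(S+A_h)x$. Since $(A_hS)^{2k}=t_hz$, we obtain
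$$T=T_m\cdots T_1,\qquad T_h=\frac{N_h(z)}{1-t_hz},\qquad N_h(z)=\Bigl(\sum_{j=0}^{2k-1}(A_hS)^j\Bigr)(S+A_h).$$
For $z>0$, every entry of $N_h(z)$ is strictly positive. The same is true of the polynomial matrix $N=N_m\cdots N_1$. Therefore no pole cancels in
$$T(z)=\frac{N(z)}{\prod_h(1-t_hz)}.$$
The finite poles of $T$, counted with their orders, are exactly the numbers $1/t_h$. This proves the first claim, and it shows that $T$ determines $N$.

Next, we have
$$(1-A_mS)\,N(z)=(1-t_mz)(S+A_m)N_{m-1}\cdots N_1.$$
So any column $v$ of $N(1/t_m)$ is a positive vector in the kernel of $1-A_mS$ at $z=1/t_m$. The diagonal entries of $A_m$ are therefore
$$t_m\,\frac{v_1}{v_{2k}},\quad \frac{v_2}{v_1},\quad\dots,\quad\frac{v_{2k}}{v_{2k-1}}.$$
The factor $T_m$ is now known, and it is invertible over $\mathbb R(z)$. Cancel it and apply induction on $m$. ∎

**Corollary 3.3.** *Two weightings of a grid have the same transfer matrix if and only if they are related by the maps $R_h$.*

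*Proof.* By Lemma 3.1, we may put the radii of both in the same order. Then apply Theorem 3.2. ∎

**Remark 3.4.** The maps $R_hR_{h+1}R_h$ and $R_{h+1}R_hR_{h+1}$ preserve $T$ and permute the radii in the same way, so they are equal. This recovers the Yang–Baxter relation of [LP1] by the argument used in [F].

## 4. Recovering a critical network

### 4.1. Supports

For a nonzero $f\in V(D)$, the *hull* $H(f)$ is the smallest interval of endpoints that contains both ends of every arc where $f\ne0$. It need not have a least or a greatest element. When these elements exist, we call them its *extremes*.

**Lemma 4.1.** *Let $D$ be critical.*

1. *For every open strand, with endpoints $p<q$, some $f\in V(D)$ has $H(f)=[p,q]$.*
2. *If $e$ is an extreme of $H(f)$, then $\pi(e)\in H(f)$.*

*Consequently, $V(D)$ determines $\pi$.*

*Proof.* We first explain the last sentence. By (1) and (2), the opening endpoints are exactly the least elements of hulls. For such an endpoint $p$, the partner $\pi(p)$ is the smallest $q$ for which $[p,q]$ is a hull.

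We prove (1) and (2) by induction on the number of crossings plus endpoints, using Proposition 2.3. Triangle moves change neither $V(D)$ nor $\pi$, and there is nothing to prove for the empty diagram.

*Grids.* If the first nonzero entry of a bottom row $x$ is in column $p$, then by (3.1) the same is true of $Tx$. So the hull is the interval spanned by the vertical strand to the left of column $p$. Both claims follow.

*Caps.* For (1), use a vector supported under one cap, or extend a vector from $V(D')$ by putting zeros under the caps.

For (2), let $f$ come from $f'\in V(D')$. Suppose an extreme of $H(f)$ is an endpoint of a cap. The two arcs beside the cap carry the same value, so $f$ must be nonzero under the cap, and (2) holds. Any other extreme of $H(f)$ is an extreme of $H(f')\subset H(f)$, and induction applies.

*Boundary crossings.* Let $r<r^+$ be the ends of $I$, and let $\pi'$ be the matching of $D'$. Then $\pi=s\pi's$, where $s$ exchanges $r$ with $r^+$ and does the same for all translates.

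By (2.2), the map $\Phi$ preserves the least element of a hull, with two exceptions up to translation:

* a least element $r^+$ becomes $r$;
* a least element $r$ either stays or becomes $r^+$.

The mirror statement holds for greatest elements. In $D'$ the strands at $r$ and $r^+$ are distinct and disjoint, so there are three cases.

*Case 1: in $D'$, $r$ closes and $r^+$ opens.* By induction, a least element is never a translate of $r$, and a greatest element is never a translate of $r^+$. Hence $\Phi$ moves the extremes of each hull by $s$, and $H(\Phi f)\supset sH(f)$. Both claims carry over to $D$.

*Case 2: both open.* Then $r<r^+<\pi'(r^+)<\pi'(r)$, and
$$\pi(r)=\pi'(r^+),\qquad \pi(r^+)=\pi'(r).$$
Greatest elements of hulls are unaffected by $\Phi$.

For (1), choose $g,g^+\in V(D')$ with hulls $[r,\pi'(r)]$ and $[r^+,\pi'(r^+)]$. Then $\Phi g^+$ has hull $[r,\pi(r)]$. Choose $\kappa$ so that $\Phi(g-\kappa g^+)$ vanishes on $I$. Since $g-\kappa g^+$ has the same hull as $g$, its image has hull $[r^+,\pi(r^+)]$. For a strand that is not a translate of these two, apply $\Phi$ to the vector given by induction.

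For (2), only hulls whose least element is a translate of $r$ or $r^+$ need attention. Such a hull contains $\pi'(r^+)$, and if its least element is $r$, it also contains $\pi'(r)$. So the strand through the new least element closes inside the new hull.

Now let $q$ be the greatest element. Its new partner $s\pi'(q)$ lies in the new hull, unless the least element has moved from $r$ to $r^+$ and $q=\pi'(r^+)$. This cannot happen, because a hull with least element $r$ contains $\pi'(r)>\pi'(r^+)$.

*Case 3: both close.* This is Case 2 with the order reversed. ∎

**Lemma 4.2.** *If a critical diagram $D$ has a boundary crossing at $I$, then $V(D)$ and $I$ determine its conductance and the space $V(D')$.*

*Proof.* We keep the notation above. Suppose $r$ opens a strand of $D$, so that we are in Case 1 or Case 2. Choose any $f\in V(D)$ with hull $[r,\pi(r)]$, and write $f=\Phi f'$.

The least element of $H(f')$ is $r$ or $r^+$. In Case 1 it cannot be $r$, because $r$ closes in $D'$. In Case 2 it cannot be $r$ either, because the greatest element of $H(f')$ is $\pi(r)<\pi'(r)$. Hence $f'(I^-)=f'(I)=0$ and $f'(I^+)\ne0$. Now (2.2) gives
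$$b=f(I)/f(I^+).$$
Case 3 is symmetric. Finally, $V(D')=\Phi^{-1}V(D)$. ∎

### 4.2. Proof of Theorem 1.2

Let $D_1$ and $D_2$ be critical diagrams with the same boundary space. We show by induction that they are related by triangle moves and $R$-matrices. By Lemma 4.1, they have the same matching. Apply Proposition 2.3 to $D_1$.

* Suppose $D_1$ has a cap. Then so does $D_2$, in the same place, since a strand with adjacent endpoints in a critical diagram is uncrossed. Strip both caps. The smaller diagrams have the same boundary space.
* Suppose $D_1$ has a boundary crossing at $I$. Whether two open strands cross is determined by the matching. So by Proposition 2.4 we may assume that $D_2$ also has a boundary crossing at $I$. By Lemma 4.2, the two conductances are equal, and the stripped diagrams have the same boundary space.
* Suppose $D_1$ is a grid or is empty. Then the matching of $D_2$ allows no cap and no boundary crossing, so $D_2$ is also a grid or is empty. Apply Theorem 3.2 and Corollary 3.3.

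Moves in a stripped diagram are also moves in the original one, so the induction is complete. Both kinds of move preserve the response, the type, and the multiset of radii. With Lemma 2.1, this proves (1) and (2).

For (3), fix a sequence of triangle moves which presents the graph as a grid, or the empty diagram, with caps and boundary crossings attached. These moves act bijectively on positive conductances and preserve the radii. By Lemma 4.2, $L$ determines the conductances of the attached crossings one at a time, and then the transfer matrix of the grid. By Lemma 3.1 and Theorem 3.2, each ordering of the radii occurs exactly once.

For (4), repeat the induction above without conductances. It shows that critical diagrams of the same type are related by triangle moves, so they have the same set of responses. Disjointness follows from (1). ∎

## 5. Reduction to a critical network

A tight diagram can fail to be critical, because a closed curve may wind several times around $C$. We remove the self-crossings of such curves by pushing them around the cylinder forever.

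**Lemma 5.1.** *Every braided grid admits an infinite sequence of triangle moves along which the weights on the vertical strands converge to positive limits, while the weights of the crossings between tracks tend to $0$. The limiting grid has the same boundary space.*

*Proof.* Visit the columns in cyclic order. At each visit, push all crossings of the current column into the next column.

Set the values at level $0$ equal to zero. Then (3.1) and (3.2) become $m\times m$ matrices with nonnegative entries. The first has diagonal $(a_1,\dots,a_m)$, and the second has diagonal $(1,\dots,1)$. Let $M$ be the product of these matrices over one period. A triangle move leaves $M$ unchanged up to conjugation. Since all entries are nonnegative,
$$t_h\le M_{hh}\le\operatorname{tr}M.$$
So the numbers $t_h$ remain bounded throughout the process.

By (3.3), pushing a crossing between tracks $h$ and $h+1$ multiplies $a_{h+1}$ by
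$$\rho=1+q\,(a_h+a_{h+1}^{-1})>1,$$
and it divides $a_h$ by $\rho$. It therefore multiplies the bounded quantity $\prod_h t_h^{\,h}$ by $\rho$. Hence the sum of $\log\rho$ over all moves is finite.

It follows that every weight on a vertical strand converges to a positive limit. It also follows that $\rho\to1$, and so $q\to0$.

The transfer matrix is constant along the sequence, and its entries are polynomials in the weights. A crossing of weight $0$ acts trivially in (3.2). So the limiting grid has the same transfer matrix. ∎

*Proof of Theorem 1.3.* By Proposition 2.2, we may assume that the diagram is tight. By Proposition 2.3, triangle moves present it as a braided grid, or the empty diagram, with caps and boundary crossings attached. Apply Lemma 5.1 to the braided grid.

A weight tending to $0$ is either a conductance or a resistance. In the first case the edge is deleted. In the second case it is contracted, and the contracted edges form paths of interior vertices, each within one level of one column. So the limit is a network with the same boundary vertices and the same response.

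In the limit, the open strands cross one another just as they did before, and so at most once. The closed curves are disjoint circles, which meet each through curve once and miss the returning curves. The network is therefore critical. ∎

**Proposition 5.2.** *Add to the network of Example 1.1 an edge from $u$ to $v$, drawn in its quadrilateral face. The resulting network is not related to any critical network by local moves, their inverses, and $R$-matrices.*

*Proof.* None of these operations changes the set of responses that a graph attains as its positive conductances vary. So if the statement were false, the set attained by this graph would be a whole set $X_\tau$.

Its medial diagram is a braided grid with $k=1$ and $m=2$. By Lemma 5.1 and Theorem 1.2, $\tau$ would be the type of the grid in Example 1.1. Taking $a=b=c=d$ in that example gives a response in $X_\tau$ for which $\Lambda_{uv}$ has a double root.

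With the extra edge, of conductance $e>0$, we have instead
$$-\Lambda_{uv}(z)=\frac{(a+bz)(c+dz)}{a+b+c+d}+ez.$$
The first term is a quadratic with positive coefficients and real roots. Increasing its middle coefficient makes the discriminant strictly positive. So a double root never occurs. ∎

## 6. Proofs of the topological propositions

### 6.1. Proof of Proposition 2.2

We use the following theorem of de Graaf and Schrijver [dGS]. *Any system of closed curves in general position on a closed surface can be transformed into a minimally crossing system by isotopies, triangle moves, and the Reidemeister moves that remove an empty monogon or bigon.*

For each open curve, attach a band to $\partial C$ joining its two endpoints, and close the curve up along the band. Then glue a one-holed torus to every boundary component. On the resulting closed surface, a face that meets a band or $\partial C$ is not a disc. So every monogon, bigon, or triangle used by the theorem is an interior face of the diagram in $C$.

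Follow the sequence of moves given by the theorem. If it reaches an empty monogon or bigon, apply the corresponding electrical move instead, and start again with fewer edges. Eventually only triangle moves are needed. The resulting diagram is minimally crossing on the closed surface, and so it is tight in $C$. ∎

### 6.2. Proof of Proposition 2.3

Give the interior of $C$ a complete hyperbolic metric, with $\partial C$ at infinity, and redraw the curves as follows.

* Draw the open curves as geodesics, perturbed to remove triple points.
* Draw a closed curve of winding number $\pm w\neq0$ near the core circle, as a spiral with the minimum number $w-1$ of self-crossings. Keep different spirals disjoint.
* Shrink contractible curves to small disjoint circles.

In this drawing, open strands are simple. An open strand crosses another strand only when their ends force it to, and then only once. The crossings among closed curves are also as few as possible. A tight diagram must attain all these lower bounds, which proves the first assertion.

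Since all curves are connected to $\partial C$, we also see that a tight diagram has no contractible curves, and that it has closed curves only if it has through curves. It follows that stripping leaves a diagram in our sense. Stripping and triangle moves clearly preserve tightness and criticality.

We will use one more consequence of tightness. Inside a disc embedded in $C$, the pieces of curves are simple and cross pairwise at most once. Otherwise, straightening them would remove crossings.

*Corners.* A *corner* at the bottom of the strip is a region of one of two kinds:

* the region under an uncrossed returning strand;
* a triangle bounded by the bottom line, the initial segment of a strand $\alpha$ up to its first crossing, and a segment of the strand $\beta$ that it meets there.

We claim that if a corner exists, then there is a cap or a boundary crossing at the bottom.

Choose a corner with the shortest base. Suppose a strand $\gamma$ starts in the interior of this base. If $\gamma$ is uncrossed, it bounds a smaller corner. Otherwise its first crossing lies in the corner, on $\beta$ or on some other strand. In the latter case, that strand cannot cross the side on $\alpha$, and it crosses $\beta$ at most once, so it has an endpoint in the interior of the base. In both cases we find a corner with a shorter base, which is a contradiction.

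So the base is a single arc. No strand can then enter the corner, and the claim follows.

*Returning strands.* Suppose there is a returning strand, say at the bottom. Any strand crossing it has an endpoint beneath it. So there is a corner, and we are done.

*Crossing through strands.* Suppose there are no returning strands, but some through strands cross. Apply the claim to the through strands alone. It gives a triangular face $\Delta$ of this subdiagram, with its base on the bottom line.

The interior of $\Delta$ embeds in $C$. Horizontal strands cross $\Delta$ from one side to the other, in simple pieces that meet pairwise at most once.

If two of these pieces cross, apply the claim inside $\Delta$, with its right side playing the role of the bottom line. This gives a triangular face adjacent to that side, and a triangle move carries a crossing out of $\Delta$. The crossing enters the face of the subdiagram over the next arc, which is not a translate of $\Delta$. Repeat until the pieces in $\Delta$ are disjoint. Then move the apex of $\Delta$ past them one at a time. This produces a boundary crossing.

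*The remaining case.* Now the open curves are disjoint through curves, and they cut $C$ into rectangles. In each rectangle, the pieces of closed curves run from left to right, are simple, and cross pairwise at most once. They therefore form a wiring diagram, and we have a braided grid. ∎

### 6.3. Proof of Proposition 2.4

Call a pair of adjacent endpoints a *block*. Two disjoint open strands are *parallel* if they both join one block to another, and no two of their four endpoints are translates of each other. We prove the following two statements together, by induction on the number of crossings plus endpoints of a critical diagram $D$.

**(A)** Proposition 2.4 holds for $D$.

**(B)** If two strands of $D$ are parallel, then after triangle moves, $D$ is obtained from another diagram by doubling a curve, and the two strands are the two copies.

*Proof of (B).* The statement is clear for a grid. It is also clear if one of the two strands is a cap, since then neither is crossed. Otherwise, Proposition 2.3 gives a cap or a boundary crossing. If its endpoints avoid the two blocks and their translates, strip it, apply induction, and attach it again.

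The remaining possibility is a boundary crossing between one endpoint of a block and a neighboring endpoint. The neighbor either belongs to no translate of the two blocks, or belongs to a translate of the other block. (If it belonged to a translate of the same block, that boundary circle would have only two endpoints. The parallel strands would then be through strands, and they could not cross their translates.)

A third strand that crosses one of two parallel strands crosses both. So the block and its neighbor account for two crossings, or for four if the neighbor is in a block. No two of these crossings are translates of each other. Strip the given one. Then use (A) for smaller diagrams to strip the others in turn, until the block has passed its neighbor.

The two strands are again parallel, so induction applies. Attaching the two or four crossings again preserves the doubled form. This proves (B).

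*Proof of (A).* Let $\alpha$ and $\beta$ be the strands at the ends of $I$. A grid has no crossing open strands, so Proposition 2.3 gives a cap or a boundary crossing at some arc $J$. We may assume that $J$ is not a translate of $I$.

First suppose that no translate of $J$ shares an endpoint with $I$. This includes the case of a cap. Strip at $J$. If $\alpha$ and $\beta$ still cross, apply induction and attach the stripped piece again.

If they no longer cross, they are parallel in the stripped diagram, and the stripped crossing lay at their other ends. By (B), we may assume that they are the two copies of a doubled curve. Attach the crossing again, and slide it along the doubled curve to $I$. Each time it passes a strand, we perform one triangle move.

Now suppose that $J$ is adjacent to $I$. Let $\alpha,\beta,\gamma$ be the strands at the three consecutive endpoints, so that $\beta$ and $\gamma$ form the boundary crossing at $J$.

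This boundary circle has more than two endpoints. Indeed, suppose it had exactly two. If the strands there are returning, one of the two adjacent pairs consists of a closing endpoint followed by an opening one, and those strands do not cross. If they are through strands, then $\alpha$ would cross its translate $\gamma$, which is impossible.

If $\alpha=\gamma$, then $\beta$ is the only strand crossing $\alpha$. The crossing at $J$ is then also a boundary crossing at $I$.

Otherwise, the order of the far endpoints shows that $\alpha,\beta,\gamma$ cross pairwise. No two of these three crossings are translates of each other. If they were, all three strands would be translates of one strand. But the translates of a strand use only two classes of endpoints, and our three endpoints lie in different classes.

Strip $\beta\cap\gamma$. By induction, we may then strip $\alpha\cap\gamma$, and then $\alpha\cap\beta$. When the three crossings are attached again, they bound a triangular face. The triangle move at this face puts a boundary crossing at $I$. ∎
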